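\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Jordan--H\"older Factors and BPS State Counting]
{Jordan--H\"older Factors and BPS State Counting on a Rational Elliptic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a direct proof of the product formula of Hosono, Saito
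and Takahashi for the local BPS invariants of a rational elliptic surface in a
Calabi--Yau 3-fold. The proof uses neither Fourier--Mukai transforms nor
Hilbert schemes of points. They are replaced by a dimension count based on one
Riemann--Roch identity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective Calabi--Yau $3$-fold over $\C$ containing a
rational elliptic surface $f:S\to\BP^1$ with integral fibers. Let $C$ be a
section and $F$ the class of a fiber, so that $C^2=-1$ and $K_S=-F$.

Following a proposal of Gopakumar and Vafa \cite{GV}, Hosono, Saito and
Takahashi defined integers $n_h(C+gF)$ from the moduli space of stable sheaves
on $X$ with $\chi=1$ and support cycle in $|C+gF|$. Their main theorem
\cite[Theorem 4.7]{HST} says that, for $t=e^{\sqrt{-1}\lambda}$,
\begin{equation}\label{eq:main}
\boxed{\
\sum_{g,h\ge0}n_h(C+gF)\Bigl(2\sin\frac\lambda2\Bigr)^{2h}q^g
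=\prod_{n\ge1}\frac1{(1-t^{-1}q^n)^2(1-tq^n)^2(1-q^n)^8}.\ }
\end{equation}
(See the remark after Theorem \ref{thm:main} for the hypotheses and a sign.)

The proof in \cite{HST} passes through the Hilbert scheme $S^{[g]}$. It quotes
Yoshioka's theorem that a relative Fourier--Mukai transform identifies the
moduli space with $S^{[g]}$ (cf.\ \cite{Y}). It then quotes the
G\"ottsche--Soergel decomposition \cite{GS}, which rests on the theorems of
Fogarty \cite{F} and Brian\c con \cite{B}. We use none of these results.
Instead, we
\begin{enumerate}
\item show that each stable sheaf is built from $\cO_C$ and $g$ sheaves of
rank one on fibers, which determine a point of $\Sym^gS$,
\item count the parameters of the stable sheaves with given factors,
\item read off \eqref{eq:main} from the decomposition theorem.
\end{enumerate}
The key step is the second, where the required bound reduces to the fact that
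a certain sum of squares is at least $2$. Besides standard facts on coherent
sheaves, we quote only the general theory of moduli spaces and of perverse
sheaves, both of which are needed to define $n_h$.

The paper is arranged as follows. Section 2 recalls the definition of the
invariants. Section 3 treats the moduli space and step (1). Steps (2) and (3)
are carried out in Section 4.

The perverse filtration on $H^*(S^{[g]})$ was studied further by Zhang
\cite{Zhang}, and Zhao \cite{Zhao} recently extended \eqref{eq:main} to other
elliptic surfaces in Calabi--Yau $3$-folds. Zhao's proof also uses the
Fourier--Mukai transform and \cite{GS}, and our sequence \eqref{eq:seq} appears
there as a consequence of the transform. Several of our tools are adapted from
other settings. Proposition \ref{prop:sub} is a variant of an argument of
Atiyah \cite{A}. The identity \eqref{eq:key} is the analogue of the relation
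between socles and generators used by Ellingsrud--Str\o mme \cite{ES} and
Ellingsrud--Lehn \cite{EL}. Counting dimensions by splitting off as many copies
of a simple object as possible is a method of Lusztig \cite{Lu} and
Crawley-Boevey \cite[\S\S5--6]{CB} for quivers, and similar Grassmann bundles
occur in Markman's work on K3 surfaces \cite{Ma}. Step (3), which we write out
in full, follows the method of Borho--MacPherson \cite{BM} and
G\"ottsche--Soergel \cite{GS}.

\section{Relative Lefschetz action and BPS invariants}

In this section, we collect what we need from \cite{BBD}. We write
$IC(Z,\mathcal L)$ for the perverse intersection complex of a local system
$\mathcal L$ on a smooth dense open subset of an irreducible variety $Z$.

\begin{thm}[Decomposition theorem, {\cite[6.2.5]{BBD}}]\label{thm:bbd}
Let $\pi:M\to B$ be a morphism of projective varieties, with $M$ smooth of pure
dimension $m$. Then the self-dual complex $R\pi_*\C[m]$ is a direct sum of
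shifts of simple perverse sheaves $IC(Z,\mathcal L)$.
\end{thm}

We also use two formal properties. The direct image by a finite morphism is
exact for the perverse $t$-structure and commutes with intermediate extension.
An external product of perverse sheaves is perverse.

For $\pi$ as above, set
$$
E(\pi)=\bigoplus_{r,s}E^{r,s}(\pi),\qquad
E^{r,s}(\pi)=H^r\bigl(B,{}^pR^s\pi_*(\C[m])\bigr).
$$
This is the graded space of the perverse Leray filtration on $H^*(M)$, and
$E^{r,s}(\pi)$ is a subquotient of $H^{m+r+s}(M)$. The Lefschetz operators of
$\pi$ and of $B$ make $E(\pi)$ a representation of $(sl_2)_L\times(sl_2)_R$,
whose weight operators act on $E^{r,s}(\pi)$ by $2H_L=s$ and $2H_R=r$.

\begin{defn}[\cite{HST}]
Write $E(\pi)=\bigoplus_h[(\frac12)_L\oplus2(0)_L]^{\otimes h}\otimes R_h$,
where $(j)$ is the representation of spin $j$ and $R_h$ is a virtual
representation of $(sl_2)_R$. The \emph{BPS invariants} of $\pi$ are
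$n_h=\mathrm{Tr}_{R_h}(-1)^{2H_R}$.
\end{defn}

Taking the trace of $(-1)^{2H_L+2H_R}t^{2H_L}$, we can restate the definition
as
\begin{equation}\label{eq:def}
\sum_{h\ge0}n_h\,(2-t-t^{-1})^h=\sum_{r,s}(-1)^{r+s}\dim E^{r,s}(\pi)\,t^s .
\end{equation}

\section{D-brane moduli spaces}

We use the following general facts. Semistable sheaves with fixed numerical
invariants have a projective moduli space, and two of them define the same
point exactly when they have the same Jordan--H\"older factors. Stability is an
open condition. At a stable sheaf $\E$ with $\Ext^2(\E,\E)=0$, the moduli space
is smooth with tangent space $\Ext^1(\E,\E)$. Stable sheaves with $\chi=1$ have
a universal family. (See \cite[4.3.4, 2.3.1, 4.5.2, 4.6.5]{HL}.) In flat
families the dimension of $\Ext^k$ is upper semicontinuous. If it is constant
and the base is reduced, these spaces form a vector bundle compatible with base
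change (\cite{BPS}, \cite{La}).

Let $\E$ be a sheaf of dimension one with $\chi(\E)=1$, and let $[\E]$ denote
its support cycle. Since $\chi$ takes integer values, semistability and
stability of $\E$ are both equivalent, for any polarization, to the condition
\begin{equation}\label{eq:stab}
\chi(\A)\le0\quad\text{for every subsheaf }\A\subsetneq\E .
\end{equation}
Equivalently, every nonzero quotient of $\E$ has $\chi\ge1$. Note that
\eqref{eq:stab} implies purity.

\begin{defn}[\cite{HST}]
Let $M_{C+gF}$ be the moduli space of stable sheaves $\E$ on $X$ with
$\chi(\E)=1$ and
$$
[\E]\in|C+gF|=\{\,C+f^*\delta\mid\delta\in\Sym^g\BP^1\,\}\simeq\BP^g .
$$
The integers $n_h(C+gF)$ are the BPS invariants of the support map
$\E\mapsto[\E]$ on the normalization of $M_{C+gF}$.
\end{defn}

In general this definition calls for intersection cohomology, but here the
normalization is smooth. Let $M_g$ be the moduli space defined in the same way
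by sheaves on $S$, with support map $\pi_g:M_g\to\BP^g$. In particular
$M_0=\{\cO_C\}$.

\begin{prop}\label{prop:smooth}
The space $M_g$ is smooth of pure dimension $2g$, and the push-forward morphism
$M_g\to M_{C+gF}$ is bijective. Hence the $n_h(C+gF)$ are the BPS invariants of
$\pi_g$.
\end{prop}

\begin{proof}
We claim that $\Hom(\E,\E(S))=0$ for $\E\in M_{C+gF}$. Write the image of a
nonzero map as $\A(S)$ with $\A\subset\E$. This image is a quotient of $\E$,
and $\cO_X(S)|_S=K_S$, so
$$
1\le\chi(\A(S))=\chi(\A)-F\cdot[\A].
$$
The right hand side is $0$ if $\A=\E$, and is at most $0$ otherwise, because
$F$ is nef. This proves the claim.

Thus the equation of $S$ annihilates $\E$, which gives the bijection. Moreover
$\Ext^2_S(\E,\E)=\Hom(\E,\E\otimes K_S)^*=0$, and Riemann--Roch gives
$\dim\Ext^1_S(\E,\E)=1+(C+gF)^2=2g$.
\end{proof}

From now on all Ext groups are taken on $S$. Each fiber of $f$ is an integral
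curve with trivial dualizing sheaf. So a torsion-free sheaf $\A$ on it is
reflexive, and its dual satisfies $H^k(\A^\vee)=H^{1-k}(\A)^*$. For $x\in S$,
let $\m_x$ be the ideal sheaf of $x$ in the fiber $F_x$ through $x$, and set
$$
L_x=\m_x^\vee(-C).
$$
This is a torsion-free sheaf of rank one on $F_x$ with $\chi=0$. Its nonzero
proper subsheaves have $\chi<0$, so it is a simple object of the abelian
category of semistable one-dimensional sheaves with $\chi=0$. It determines
$x$, since $\m_x^\vee$ has a unique nonzero section up to scalars, with
cokernel $\C_x$. The $L_x$ form a flat family over $S$, obtained by dualizing
the ideal of the diagonal in $S\times_{\BP^1}S$. (Dualizing preserves flatness
and commutes with base change because
$\mathcal{E}xt^1_{F_x}(\m_x,\cO_{F_x})=0$; see \cite[\S1]{AK}.) Finally
$L_x\otimes K_S\simeq L_x$ and $F^2=0$, so Serre duality and Riemann--Roch give
\begin{equation}\label{eq:orth}
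\Ext^1(L_x,L_y)=0\qquad(x\ne y).
\end{equation}

\begin{prop}\label{prop:sub}
If $g\ge1$, every $\E\in M_g$ contains some $L_x$.
\end{prop}

\begin{proof}
Let $D$ be a fiber contained in the support of $\E$. Since $\cO_D(D)$ is
trivial, the equation of $D$ gives an exact sequence
$$
0\lra\A\lra\E\lra\E(D)\lra\E|_D\lra0 .
$$
Here $\A$ is a torsion-free sheaf on $D$, of the same rank $r\ge1$ as $\E|_D$.
By stability $\chi(\A)=\chi(\E|_D)-1\ge0$. So $\chi(\A(C))\ge r$, and we can
choose $r$ linearly independent sections of $\A(C)$. They define a map
$$
\varphi:\A(C)^\vee\lra\cO_D^{\oplus r}.
$$
If $\varphi$ were surjective, it would be an isomorphism, both sheaves being
torsion-free of rank $r$, and we would get $\chi(\A(C))=0$. So $\varphi$ fails
to be surjective at some point $x\in D$. A nontrivial linear combination of its
components is then a nonzero map $\A(C)^\vee\to\m_x$. Dualizing, we get a
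nonzero map $L_x\to\A$, which is injective because $L_x$ has rank one.
\end{proof}

Quotients of $\E/L_x$ are quotients of $\E$, so $\E/L_x\in M_{g-1}$. By
induction we obtain an exact sequence
\begin{equation}\label{eq:seq}
0\lra\G\lra\E\lra\cO_C\lra0,
\end{equation}
where $\G$ is semistable with Jordan--H\"older factors $L_{x_1},\dots,L_{x_g}$.
As $\Hom(\G,\cO_C)=0$, we have $\Hom(\E,\cO_C)=\C$. Hence $\E$ determines $\G$,
and we may define
$$
\boxed{\ \rho:M_g\lra\Sym^gS,\qquad\rho(\E)=x_1+\dots+x_g.\ }
$$

\begin{prop}\label{prop:rho}
The map $\rho$ is a morphism, and $\pi_g=\Sym^g(f)\circ\rho$.
\end{prop}

\begin{proof}
Let $N$ be the moduli space of semistable one-dimensional sheaves on $S$ with
$c_1=gF$ and $\chi=0$. The lines $\Hom(\E,\cO_C)$ form a line bundle on $M_g$,
so the kernels $\G$ form a flat family and define a morphism $M_g\to N$. The
sheaves $\bigoplus_jL_{x_j}$ define an injective morphism $\Sym^gS\to N$. The
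graph of $\rho$ is therefore the closed set $M_g\times_N\Sym^gS$. It projects
bijectively onto the smooth variety $M_g$, hence isomorphically (with its
reduced structure) by Zariski's main theorem. The formula for $\pi_g$ follows
from \eqref{eq:seq}.
\end{proof}

\section{Calculation of the BPS invariants}

We can now prove the main theorem of \cite{HST}.

\begin{thm}\label{thm:main}
Let $S\subset X$ be a rational elliptic surface with a section $C$ and integral
fibers. Then
\begin{multline*}
\sum_{g,h\ge0}n_h(C+gF)\Bigl(2\sin\frac\lambda2\Bigr)^{2h-2}q^g\\
=\Bigl(2\sin\frac\lambda2\Bigr)^{-2}\prod_{n\ge1}
\frac1{(1-e^{-\sqrt{-1}\lambda}q^n)^2(1-e^{\sqrt{-1}\lambda}q^n)^2(1-q^n)^8}.
\end{multline*}
\end{thm}

\begin{rem}
In \cite{HST} the polarization of $X$ is assumed to restrict to $C+kF$. This
implies our hypothesis: every component of a fiber must then meet $C$, and
$C\cdot F=1$. We need no condition on the polarization. The factor in front of
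the product is printed in \cite{HST} as
$(e^{-\sqrt{-1}\lambda/2}-e^{\sqrt{-1}\lambda/2})^{-2}$, which is the negative
of ours. The term $g=0$, where $n_0(C)=1$, shows that this sign is a misprint.
\end{rem}

In fact we determine the whole $(sl_2)_L\times(sl_2)_R$-character
(cf.\ \cite[Theorem 4.10]{HST}).

\begin{thm}\label{thm:refined}
Under the same assumptions,
$$
\sum_{g,r,s}\dim E^{r,s}(\pi_g)\,t_L^s\,t_R^r\,q^g
=\prod_{n\ge1}\Bigl(\frac1{(1-q^n)^8}\prod_{a,b=\pm1}\frac1{1-t_L^at_R^bq^n}\Bigr).
$$
\end{thm}

Both theorems come from the next statement.

\begin{prop}\label{prop:fiber}
If the support of $z\in\Sym^gS$ consists of $l$ points, then $\rho^{-1}(z)$ has
dimension $g-l$, and exactly one of its irreducible components has this
dimension.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:fiber}]
By a \emph{piece} we mean the image in $M_g$ of an injective morphism from an
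irreducible variety. We show by induction on $l$ that $\rho^{-1}(z)$ is a
finite disjoint union of pieces, one of dimension $g-l$ and the others of
smaller dimension. For $l=0$ the fiber is the point $M_0$. Otherwise write
$z=z_0+nx$, where $n\ge1$ and $x$ does not occur in $z_0$.

Put $L=L_x$. For $\E\in\bigsqcup_mM_m$, set
$$
i(\E)=\dim\Hom(L,\E)=\dim\Hom(L,\G).
$$
By \eqref{eq:orth}, the first factor $L$ in a Jordan--H\"older filtration of
$\G$ lifts to a subsheaf of $\G$. So $i(\E)>0$ if and only if $x$ occurs in
$\rho(\E)$. Nonzero quotients of $\E$ have $\chi\ge1$ and subsheaves of $L$
have $\chi\le0$, so $\Hom(\E,L)=0$. Also $\Ext^2(\E,L)=\Hom(L,\E)^*$ and
$\chi(\E,L)=-[\E]\cdot F=-1$. Therefore
\begin{equation}\label{eq:key}
\boxed{\ \dim\Ext^1(\E,L)=i(\E)+1.\ }
\end{equation}

\smallskip\noindent
\emph{Step 1: removing copies of $L$.}
Suppose that $i=i(\E)>0$. Since $L$ is a simple object, the evaluation map
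$\Hom(L,\E)\otimes L\to\G$ is injective. The quotient $\E'=\E/L^{\oplus i}$ is
stable, and $\rho(\E')=\rho(\E)-ix$. Since $\Hom(\E,L)=0$, the connecting map
embeds $\Hom(L^{\oplus i},L)$ as an $i$-dimensional subspace
$W\subset\Ext^1(\E',L)$, and $\E$ is the tautological extension
$$
0\lra W^*\otimes L\lra\E_W\lra\E'\lra0 .
$$
The automorphisms of $\E'$ are scalars, so $\E$ and the pair $(\E',W)$
determine each other.

Now let $\E'$ run over a piece $T$ on which $i(\E')$ has the constant value
$j$. By \eqref{eq:key}, all pairs $(\E',W)$ with $\dim W=i$ form a bundle of
Grassmannians $Gr(i,j+1)$ over the variety parametrizing $T$. As
$\Hom(\E',L)=0$, the extensions $\E_W$ form a flat family on this bundle. The
pairs which arise from the construction above are those for which $\E_W$ is
stable and $i(\E_W)\le i$, and both conditions are open. Hence the set
$\{\E\mid i(\E)=i,\ \E'\in T\}$ is either empty or a piece of dimension
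$\dim T+i(j+1-i)$.

\smallskip\noindent
\emph{Step 2: the dimension count.}
Repeating the operation $\E\mapsto\E'$ takes each $\E\in\rho^{-1}(z)$ into one
of the pieces $T$ of $\rho^{-1}(z_0)$. Let $i_k,\dots,i_1$ be the numbers of
copies of $L$ removed in turn. They are positive and their sum is $n$. Put
$i_0=i_{k+1}=0$. By Step 1, the sheaves with given $T$ and $(i_1,\dots,i_k)$
form either the empty set or a piece of dimension
$$
\dim T+\sum_{a=1}^ki_a(i_{a-1}+1-i_a)
=\dim T+n-\frac12\sum_{a=1}^{k+1}(i_a-i_{a-1})^2 .
$$
The first and last squares are positive. So the dimension is at most
$\dim T+n-1$, with equality exactly for the sequence $(1,\dots,1)$. By
induction $\dim T+n-1\le g-l$, with equality for exactly one $T$. It remains to
show that the sequence $(1,\dots,1)$ occurs.

\smallskip\noindent
\emph{Step 3: existence.}
Starting from $\E_0\in T$, we construct nonsplit extensions
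$$
0\lra L\xrightarrow{\ u_a\ }\E_a\lra\E_{a-1}\lra0
\qquad\text{with}\quad i(\E_a)=1\quad(a\ge1).
$$
Any nonsplit extension of a stable $\E_{a-1}$ by $L$ is stable. Indeed, if
$\A\subsetneq\E_a$ has image $\A'$ in $\E_{a-1}$, then
$\chi(\A)=\chi(\A\cap L)+\chi(\A')$. If $\A'\ne\E_{a-1}$, both terms are at
most $0$. If $\A'=\E_{a-1}$, then $0\ne\A\cap L\ne L$, so the first term is at
most $-1$ and the second is $1$.

For $\E_1$ take any nonsplit extension. It exists by \eqref{eq:key}, and
$i(\E_1)=1$ because $i(\E_0)=0$. Given $\E_a$, consider the exact sequence
$$
0\to\Hom(L,L)\to\Ext^1(\E_{a-1},L)\to\Ext^1(\E_a,L)
\xrightarrow{\ u_a^*\ }\Ext^1(L,L).
$$
By \eqref{eq:key}, the source of $u_a^*$ has dimension $2$ and its kernel has
dimension $i(\E_{a-1})\le1$. Define $\E_{a+1}$ by a class $e$ with
$u_a^*e\ne0$. Then $u_a$, which spans $\Hom(L,\E_a)$, does not lift to
$\E_{a+1}$. Hence $i(\E_{a+1})=1$.
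\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
For a partition $\nu=(\nu_1,\dots,\nu_l)$ of $g$, let $S_\nu\subset\Sym^gS$ be
the set of cycles $\sum\nu_jx_j$ with distinct points $x_j$. It is irreducible
of dimension $2l$. Put $K=R\rho_*\C[2g]$, so that
$\mathcal H^j(K)_z=H^{j+2g}(\rho^{-1}(z))$. By Proposition \ref{prop:fiber},
$\mathcal H^j(K)$ vanishes on $S_\nu$ for $j>-2l$. Moreover
$\mathcal H^{-2l}(K)$ is the constant sheaf $\C$ on a dense open subset of
$S_\nu$, being trivialized by integration over the unique top-dimensional
component of the fiber.

The vanishing is the support condition for $K$. Since $K$ is self-dual, it is
perverse, and by Theorem \ref{thm:bbd} it is a sum
$\bigoplus_ZIC(Z,\mathcal L_Z)$ over distinct irreducible closed subsets $Z$.
Here $\mathcal L_Z$ is the restriction of $\mathcal H^{-\dim Z}(K)$ to a dense
open subset of $Z$. If the general point of $Z$ lies in $S_\nu$, then
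$\dim Z\le2l$. So $\mathcal L_Z=0$ unless $Z=\overline{S_\nu}$, and
$$
K\simeq\bigoplus_\nu IC(\overline{S_\nu},\C).
$$

Let $\nu$ have $a_n$ parts equal to $n$, and put
$\Gamma_\nu=\prod_n\mathfrak S_{a_n}$. The rule $(x_j)\mapsto\sum\nu_jx_j$
defines finite morphisms $\sigma:S^l\to\Sym^gS$ and $\tau:(\BP^1)^l\to\BP^g$
with $\Sym^g(f)\circ\sigma=\tau\circ f^{\times l}$. Over $S_\nu$, the map
$\sigma$ is a Galois covering with group $\Gamma_\nu$, so
$IC(\overline{S_\nu},\C)=(\sigma_*\C[2l])^{\Gamma_\nu}$. Push this forward to
$\BP^g$ and set $V=E(f)$. By Proposition \ref{prop:rho}, the exactness of
$\tau_*$ and the K\"unneth formula, we get isomorphisms of bigraded spaces
\begin{equation}\label{eq:sym}
E(\pi_g)\simeq\bigoplus_\nu E(f^{\times l})^{\Gamma_\nu}
\simeq\bigoplus_\nu(V^{\otimes l})^{\Gamma_\nu}
=\bigoplus_\nu\bigotimes_n\Sym^{a_n}V .
\end{equation}
The group $\Gamma_\nu$ permutes the factors without signs, because $S$ has no
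odd cohomology.

It remains to find $V$. The complex $Rf_*\C[2]$ is self-dual and has no
cohomology sheaves in positive degrees, so any summand supported at a point
lies in degree $0$. The other summands are determined by the cohomology of the
smooth fibers. Thus Theorem \ref{thm:bbd} gives
$$
Rf_*\C[2]\simeq\C_{\BP^1}[2]\oplus P\oplus\C_{\BP^1}
$$
with $P$ perverse. The outer summands contribute one dimension to $V$ in each
of the four bidegrees $(\pm1,\pm1)$. Since the Betti numbers of $S$ are
$1,0,10,0,1$, what remains is $\C^8$ in bidegree $(0,0)$. Multiplying the
character of \eqref{eq:sym} by $q^g=\prod_nq^{na_n}$ and summing over all
$(a_n)$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:refined}, $E^{r,s}(\pi_g)=0$ when $r+s$ is odd, so all the
signs in \eqref{eq:def} are positive. Put $t_R=1$ and
$t_L=t=e^{\sqrt{-1}\lambda}$. Then $2-t-t^{-1}=(2\sin\frac\lambda2)^2$, and
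Proposition \ref{prop:smooth} together with \eqref{eq:def} turns Theorem
\ref{thm:refined} into \eqref{eq:main}. Dividing by $(2\sin\frac\lambda2)^2$
completes the proof.
\end{proof}

\begin{thebibliography}{BBD}

\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard
scheme}, Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[A]{A} M. F. Atiyah, \emph{Vector bundles over an elliptic curve},
Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[BPS]{BPS} C. B\u anic\u a, M. Putinar and G. Schumacher,
\emph{Variation der globalen Ext in Deformationen kompakter komplexer R\"aume},
Math. Ann. \textbf{250} (1980), 135--155.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BM]{BM} W. Borho and R. MacPherson, \emph{Partial resolutions of
nilpotent varieties}, Ast\'erisque \textbf{101--102} (1983), 23--74.

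\bibitem[B]{B} J. Brian\c con, \emph{Description de
$\mathrm{Hilb}^n\C\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{Normality of Marsden--Weinstein
reductions for representations of quivers}, Math. Ann. \textbf{325} (2003),
55--79.

\bibitem[EL]{EL} G. Ellingsrud and M. Lehn, \emph{Irreducibility of the
punctual quotient scheme of a surface}, Ark. Mat. \textbf{37} (1999), 245--254.

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str\o mme, \emph{An intersection
number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc.
\textbf{350} (1998), 2547--2552.

\bibitem[F]{F} J. Fogarty, \emph{Algebraic families on an algebraic surface},
Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[GV]{GV} R. Gopakumar and C. Vafa, \emph{M-theory and topological
strings II}, arXiv:hep-th/9812127.

\bibitem[GS]{GS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the
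cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann.
\textbf{296} (1993), 235--245.

\bibitem[HST]{HST} S. Hosono, M.-H. Saito and A. Takahashi, \emph{Relative
Lefschetz action and BPS state counting}, Internat. Math. Res. Notices (2001),
no.~15, 783--816; arXiv:math/0105148.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces
of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[La]{La} H. Lange, \emph{Universal families of extensions}, J. Algebra
\textbf{83} (1983), 101--112.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized
enveloping algebras}, J. Amer. Math. Soc. \textbf{4} (1991), 365--421.

\bibitem[Ma]{Ma} E. Markman, \emph{Brill--Noether duality for moduli spaces of
sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{10} (2001), 623--694.

\bibitem[Y]{Y} K. Yoshioka, \emph{Moduli spaces of stable sheaves on abelian
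surfaces}, Math. Ann. \textbf{321} (2001), 817--884.

\bibitem[Zg]{Zhang} Z. Zhang, \emph{Multiplicativity of perverse filtration for
Hilbert schemes of fibered surfaces}, Adv. Math. \textbf{312} (2017), 636--679.

\bibitem[Zo]{Zhao} L. Zhao, \emph{Gopakumar--Vafa invariants and Mordell--Weil
lattices}, arXiv:2611.23735.

\end{thebibliography}
\end{document}
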